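# Global well-posedness and long time behavior for a curvature flow of networks with triple junction drag and lattice misorientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the model of grain boundary motion in which the boundaries move by curvature, the junctions have finite mobility, and the surface tensions depend on rotating lattice orientations. We prove that it is globally well-posed on every finite graph and for every initial network of finite length. The solution continues uniquely through the collapse of edges and the blow-up of the curvature, and it is a Lipschitz function of the initial datum in a distance given by swept area. For analytic periodic surface tensions it converges to an equilibrium. We also justify the two relaxation limits of the model, the vertex model and the flow with the Herring condition.

## 1. Introduction

In the theory of Mullins and Herring, the grain boundaries of a planar polycrystal form a network moving by curvature, with balanced forces at each junction. Two further effects matter in fine-grained materials. The junctions have a finite mobility, which is called triple junction drag [9]. The grains also rotate, so the surface tensions change in time. Building on Kinderlehrer and Liu [13], Epshteyn, Liu and Mizuno [6] derived a model containing both effects. We state it for a general graph.

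Let $G$ be a finite graph, in which each edge $e$ runs from a vertex $e^-$ to a vertex $e^+$. Loops and multiple edges are allowed. Some vertices are pinned at given points of $\mathbb R^n$, $n\ge2$. The others are *junctions* and may have any valence. A *network* $u=(\xi,a,\alpha)$ consists of vertex positions $a_v$, Lipschitz curves $\xi_e:[0,1]\to\mathbb R^n$ from $a_{e^-}$ to $a_{e^+}$, and orientations $\alpha\in\mathbb R^J$. With $L_e$ the length of $\xi_e$, its length is $\sum_eL_e$ and its energy is
$$E(u)=\sum_e\sigma_e(\alpha)L_e .$$
For a polycrystal, $n=2$ and $\sigma_e=\sigma(\alpha^i-\alpha^j)$ depends on the misorientation of the two grains adjacent to $e$. The model is
$$(\partial_t\xi_e)^\perp=\mu_e\sigma_e(\alpha)\kappa_e,\tag{1.1}$$
$$\dot a_v=\eta_v\Big(\sum_{e^-=v}\sigma_e(\alpha)p_e^--\sum_{e^+=v}\sigma_e(\alpha)p_e^+\Big)\quad\text{at each junction }v,\tag{1.2}$$
$$\dot\alpha=-\gamma\sum_eL_e\nabla\sigma_e(\alpha).\tag{1.3}$$
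Here $\kappa_e$ is the curvature vector, and $p_e^-,p_e^+$ are the values of the unit tangent $\tau_e$ at $x=0,1$. We assume throughout:

**(A1)** The constants $\mu_e,\eta_v,\gamma$ are positive, $\sigma_e\in C^\infty(\mathbb R^J)$, $\inf\sigma_e>0$, and $\sigma_e,\nabla\sigma_e,\nabla^2\sigma_e$ are bounded.

The dissipation rate is
$$\mathcal D=\sum_e\mu_e\sigma_e^2\int|\kappa_e|^2ds+\sum_v\frac{|\dot a_v|^2}{\eta_v}+\frac{|\dot\alpha|^2}{\gamma}.$$

Most earlier work concerns two formal limits. For $\mu\to\infty$ the edges become straight, and the resulting vertex model was analyzed in [6, 7]. For $\eta\to\infty$, equation (1.2) becomes the Herring condition. In that case Kagaya, Mizuno and Takasao [11] proved short time existence for triods, and convergence for data close to the Steiner triod. They pointed out that well-posedness and asymptotics were not understood for the full system. Yang and Esedoğlu [21] then proved short time well-posedness of (1.1)–(1.3) for a triod, and showed that an embedded network can develop self-intersections. To our knowledge, there is no result beyond the first singular time.

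A global theory has to deal with edges that collapse and with loops that shrink to cusps. Huisken's monotonicity formula is not available, because the coefficients $\mu_e\sigma_e$ differ. We first say what a solution is.

**Definition 1.1.** A family $u(t)$ is a *strong solution* on a compact interval if, with all edges parametrized by constant speed, the following hold.

- The maps $\xi_e$ are Lipschitz in $(x,t)$, $\alpha$ is Lipschitz, and $|\partial_x^2\xi_e|\le ML_e^2$ for some $M$.
- Equation (1.1) holds almost everywhere on $\{L_e>0\}$.
- Equations (1.2) and (1.3) hold for almost every $t$. When $L_e(t)=0$, we require $p_e^-(t)=p_e^+(t)$ to be some vector of norm at most $1$.

The last rule is dictated by the energy, since the unit ball is the subdifferential of the length of a segment at zero.

A *homotopy* is a family of networks $u^r$, $r\in[0,1]$, which is Lipschitz in $(x,r)$. Its *cost* is
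$$\int_0^1\Big(|\partial_ra|+|\partial_r\alpha|+\sum_e\int_0^1|\partial_x\xi_e\wedge\partial_r\xi_e|\,dx\Big)dr .$$
The last term is the area swept by the edges. For networks of length at most $\Lambda$, let $d_\Lambda(u,\tilde u)$ be the infimum of the costs of homotopies from $u$ to $\tilde u$ through networks of length at most $\Lambda$. This pseudo-distance does not depend on the parametrizations.

**Definition 1.2.** A family $u(t)$, $0\le t\le T$, is a *solution* if

- it is a strong solution near every time outside a closed null set, and
- $d_\Lambda(u(t_1),u(t_2))\le\int_{t_1}^{t_2}g\,dt$ for some $\Lambda$, some $g\in L^1(0,T)$ and all $t_1<t_2$.

A solution on $[0,\infty)$ is a solution on every $[0,T]$.

Classical solutions are solutions in this sense. Our main result is the following.

**Theorem 1.3.** *Assume (A1), and let $u_0$ be any network of length at most $\Lambda$.*

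*(i) There is a solution $u$ on $[0,\infty)$ with $u(0)=u_0$. It is strong near every time outside a compact set $\Sigma$ with $\mathcal H^{1/2}(\Sigma)<\infty$. For $t_1<t_2$ with $t_2\notin\Sigma$, and with $t_1\notin\Sigma$ or $t_1=0$,*
$$E(u(t_2))+\int_{t_1}^{t_2}\mathcal D\,dt\le E(u(t_1)).\tag{1.4}$$

*(ii) Every solution starting from $u_0$ has the same $a(t)$ and $\alpha(t)$ as $u$ at all times. It has the same edges, up to parametrization, whenever both solutions are strong.*

*(iii) There are $\Lambda'$ and $C$, depending only on $\Lambda$, $G$ and the coefficients, such that the solutions in (i) starting from networks $u_0,\tilde u_0$ of length at most $\Lambda$ satisfy*
$$d_{\Lambda'}(u(t),\tilde u(t))\le Ce^{Ct}d_\Lambda(u_0,\tilde u_0)\qquad(t\ge0).$$

No smallness, embeddedness, compatibility condition or triangle inequality for the tensions is needed. Initial edges may have length zero.

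For the asymptotics, let $b_e=a_{e^+}-a_{e^-}$ be the chord of $e$, and let
$$F(a,\alpha)=\sum_e\sigma_e(\alpha)|b_e|$$
be the energy of the straight network. An *equilibrium* is a critical point of $F$, in the sense of Section 6.

**Theorem 1.4.** *Assume (A1), and suppose that every component of $G$ contains a pinned vertex. Then every solution becomes straight, in the sense that $\partial_x\xi_e-b_e\to0$ uniformly as $t\to\infty$. Every limit point of $(a,\alpha)$ is an equilibrium. If the $\sigma_e$ are real-analytic and $2\pi$-periodic in each variable, then $(a,\alpha)$ converges. If they are constant, the limit minimizes $E$ among all networks on $G$.*

Here and below, solutions are represented as in Theorem 1.3(i), with constant speed. For the convex tensions of [11], every triod converges to the Steiner tree (Corollary 6.1). This is the large data counterpart of [11, Theorem 1.2] for finite $\eta$.

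Our last result justifies the two relaxation limits.

**Theorem 1.5.** *Assume (A1).*

*(i) Fix $u_0$, and let $\mu=\min_e\mu_e\to\infty$. Then $(a,\alpha)$ converges to the gradient flow of $F$ given by (7.1), with error at most $Ce^{Ct}\mu^{-1/2}$ for all $t\ge0$.*

*(ii) Let all junctions be trivalent and $\eta_v=\eta$. Let $u^H$ be smooth on $[0,1]\times[0,T]$, have immersed edges, and satisfy (1.1), (1.3) and the Herring condition that the bracket in (1.2) vanishes. Suppose that the three tensions at each junction satisfy the strict triangle inequalities on $[0,T]$. Then the solution $u^\eta$ starting from $u^H(0)$ satisfies, for large $\eta$,*
$$\sup_{t\le T}d_{\Lambda'}(u^\eta(t),u^H(t))\le C\eta^{-1/2},$$
*with $\Lambda'$ and $C$ independent of $\eta$.*

The graph is fixed in these theorems. Edges may collapse, reopen and cross, but they do not exchange neighbors. Since degenerate initial data are allowed, the flow restarts uniquely after any neighbor switching or removal of a vanished grain. We do not select a switching rule or study the accumulation of switching times. Tensions that vanish, such as the Read–Shockley energy, are not covered. We also make no claim about the Herring flow after it becomes singular.

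The main new step is Proposition 4.2. The curve shortening flow contracts the $L^1$ norm of a normal variation. The junction terms, however, cancel only in the $L^2$ norm, whose growth cannot be controlled near a cusp. We use a convex function of the variation that is quadratic at the size of the junction displacements and linear above it. The junction terms still cancel, and the remaining error is bounded by $\int|\kappa|^2ds$, which the energy makes integrable in time.

Several other ingredients come from earlier work. The regularization by ramps and the decrease of spanning area for single curves are due to Altschuler and Grayson [1]; see also [19] and [23, Section 3]. The bound on the singular times follows Leray [15]. The passage from a Lipschitz estimate to uniqueness follows Bressan's argument for conservation laws [3].

We also mention some related results. For networks with the Herring condition and equal tensions, see [4, 10, 16] for classical solutions and [12] for global Brakke flows. Weak–strong uniqueness up to the first topological change is proved in [8]. A single curve coupled to its misorientation is studied in [17, 18], and a phase-field method for junction drag is proposed in [22].

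The paper is organized as follows. Section 2 collects properties of $d_\Lambda$. Section 3 constructs a regularized flow, and Section 4 proves the Lipschitz estimate for it. Theorems 1.3, 1.4 and 1.5 are proved in Sections 5, 6 and 7.

## 2. The distance between networks

In this section we show that $d_\Lambda$ can be computed with smooth homotopies, and that it separates regular networks. We write $\|u-\tilde u\|_\infty$ for the uniform distance of $(\xi,a,\alpha)$.

**Lemma 2.1.** *(i) We have $d_\Lambda(u,\tilde u)\le C(1+\Lambda)\|u-\tilde u\|_\infty$. Moreover, $d_\Lambda(u,\tilde u)=0$ if the networks differ only by parametrization.*

*(ii) Every homotopy through networks of length at most $\Lambda$ is a uniform limit of smooth homotopies with the same bound, whose costs converge to its cost. Every network is a uniform limit of smooth networks whose edges are no longer than its own.*

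*Proof.* The linear homotopy gives the first bound, since length is convex. Each edge has the form $c\circ\varphi$, where $c$ has constant speed and $\varphi$ is Lipschitz and nondecreasing. The homotopy $c((1-r)\varphi(x)+rx)$ preserves length and sweeps no area. This proves (i).

For (ii), first reparametrize the edges so that they are constant in $x$ on $[0,\delta]$ and on $[1-\delta,1]$. This changes neither lengths nor cost. Extend the homotopy by constants in $x$ and $r$. Convolve $\xi_e$ with a product mollifier of radius less than $\delta$, and convolve $a,\alpha$ with its $r$-factor. The vertex conditions are preserved. The bounds on the lengths persist by convexity, and the derivatives converge boundedly almost everywhere. The last assertion is the case of a constant homotopy. ∎

**Lemma 2.2.** *If $d_\Lambda(u,\tilde u)=0$, then $a=\tilde a$ and $\alpha=\tilde\alpha$. If in addition each edge of both networks is constant or a $C^1$ immersion, then their edges agree up to parametrization.*

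*Proof.* The first claim is clear. For one edge of a smooth homotopy, let $Y(x,r)$ be its series of iterated integrals. It solves $Y_x=Y\otimes\xi_x$, $Y(0,r)=1$, in the tensor algebra. Then $Z=Y_r-Y\otimes\xi_r$ satisfies
$$Z_x=Z\otimes\xi_x+Y\otimes(\xi_r\otimes\xi_x-\xi_x\otimes\xi_r),\qquad Z(0,r)=-\xi_r(0,r).$$
Hence the component of degree $j$ of $Y(1,1)-Y(1,0)$ is at most $C(j,\Lambda)$ times the cost. Iterated integrals are continuous under uniform convergence with bounded length. By Lemma 2.1(ii), corresponding edges of $u$ and $\tilde u$ therefore have the same series.

Chen's theorem [5] states that two irreducible piecewise regular paths with the same series differ by a translation and a change of parameter. Irreducible means that no piece is immediately retraced, so $C^1$ immersions qualify. It remains to see that an immersion cannot have the series of a constant path. If it did, then its prolongation by a tangent segment would have the series of that segment, contrary to Chen's theorem. ∎

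## 3. Global existence theory for a regularized flow

In this section we introduce a regularization that removes both the collapse of edges and the formation of cusps. We then derive curvature estimates that are independent of it.

### 3.1. Re-formulation by ramps

Let $0<\varepsilon\le1/\#\{\text{edges}\}$. Lift each edge to $X_e(x)=(\xi_e(x),\varepsilon x)\in\mathbb R^{n+1}$, and put
$$W_e=|\partial_xX_e|,\qquad \ell_e=\int_0^1W_e\,dx,\qquad m_e=\mu_e\sigma_e(\alpha).$$
The *$\varepsilon$-flow* is the equation
$$\partial_t\xi_e=m_eW_e^{-2}\partial_x^2\xi_e,\tag{3.1}$$
together with (1.2) and (1.3). In these, $p_e^\mp$ now denotes $\partial_x\xi_e/W_e$ at $x=0,1$, and $L_e$ is replaced by $\ell_e$.

For an $\varepsilon$-flow, the symbols $s,\tau,\kappa$ refer to the lifted curve, and $\nabla_s$ is the normal part of $\partial_s$. We often omit $e$, and write
$$[\phi]=\phi|_{x=1}-\phi|_{x=0},\qquad \mathcal K=\sum_e\int|\kappa_e|^2ds .$$

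By (3.1), $\partial_tX=m\kappa+\lambda\tau$ for a scalar $\lambda$. Set $D_t=\partial_t-\lambda\partial_s$, so that $D_tX=m\kappa$. For any deformation $D$ with normal velocity $DX=U$, we have the standard formulas
$$D\,ds=-(U\cdot\kappa)\,ds,\qquad D\tau=\nabla_sU,\qquad (D\kappa)^\perp=\nabla_s^2U+(U\cdot\kappa)\kappa.\tag{3.2}$$
In particular,
$$\frac d{dt}\int\phi\,ds=\int\big(D_t\phi-m|\kappa|^2\phi\big)ds+[\lambda\phi],\tag{3.3}$$
$$D_t|\kappa|\le m\big(\partial_s^2|\kappa|+|\kappa|^3\big)\quad\text{where }\kappa\ne0.\tag{3.4}$$

At an end of an edge, $\partial_tX=(\dot a,0)$. Since $|p_e^\pm|\le1$, the junction velocities are bounded. Thus there is $k_0\ge1$, depending only on $G$ and the coefficients, such that
$$|\lambda|\le|\dot a|,\qquad |\kappa|\le|\dot a|/m\le k_0\qquad\text{at }x=0,1.\tag{3.5}$$

Formula (3.3) with $\phi=1$ shows that $E^\varepsilon=\sum\sigma_e\ell_e$ satisfies $dE^\varepsilon/dt=-\mathcal D$. If the initial length is at most $\Lambda$, it follows that
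$$\sum_e\ell_e\le\Lambda^+:=(\Lambda+1)\frac{\max_e\sup\sigma_e}{\min_e\inf\sigma_e},\qquad\int_0^\infty\mathcal K\,dt\le C.\tag{3.6}$$
Until Section 7, constants $C$ and $c$ depend only on $\Lambda$, $G$ and the coefficients, unless stated otherwise. They do not depend on $\varepsilon$.

We call a smooth network *compatible* if, at both ends of each edge, $mW^{-2}\xi_{xx}$ equals the initial velocity of the vertex. This velocity is given by (1.2), or is zero at a pinned vertex.

Every smooth network can be made compatible. Fix a smooth $\chi_0$ on $[0,\infty)$, supported in $[0,1]$, with $\chi_0(0)=\chi_0'(0)=0$ and $\chi_0''(0)=1$. Add to each edge
$$\delta^2\chi_0(x/\delta)B,\qquad B=\big(W^2\dot a/m-\xi_{xx}\big)\big|_{x=0},\tag{3.7}$$
and the corresponding term near $x=1$. This leaves $\xi$ and $\xi_x$ unchanged at the ends. It changes $\xi$ by $O(\delta|B|)$ in $C^1$, and $\xi_{xx}$ by $O(|B|)$.

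**Lemma 3.1.** *Every smooth network $u$ generates a unique $\varepsilon$-flow $S_t^\varepsilon u$, $t\ge0$. For a smooth family $u^r$, the flow is smooth in $(x,t,r)$ for $t>0$, and $\xi$ and $\partial_r\xi$ are continuous in $C^1([0,1])$ up to $t=0$. If $u$ is compatible, then $\xi_{xx}$ is Hölder continuous up to $t=0$.*

*Proof.* Subtract $(1-x)a_{e^-}+xa_{e^+}$ from $\xi_e$. The system takes the form $y'+\mathcal A(y)y=\mathcal F(y)$. The base space is $L^4$ and the domain is $W^{2,4}\cap W^{1,4}_0$, with finite dimensional factors for $a$ and $\alpha$. The trace space embeds in $C^{1+1/4}$, and $\mathcal A,\mathcal F$ are smooth on it. The operator $\mathcal A(y)$ is diagonal with entries $-mW^{-2}\partial_x^2$, so it has maximal $L^4$-regularity.

By [20, Sections 5.1–5.2], such a problem has a unique local solution that depends smoothly on its datum. For $t>0$ it is smooth with values in the domain. It can be continued as long as it stays in a compact subset of the trace space. Smoothness in $x$ then follows inductively from $\xi_{xx}=W^2\xi_t/m$.

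We have $\xi_x\in C^{1/4,1/8}$ up to $t=0$, and hence $a\in C^{1+1/8}$. For compatible data, Schauder theory for the Dirichlet problem [14, Theorem IV.5.2] gives the last assertion.

It remains to bound $\xi_x$ and $\xi_{xx}$ on bounded time intervals away from $t=0$. Here constants may depend on $\varepsilon$. Let $\omega=\varepsilon/W>0$ be the last component of $\tau$. By (3.2),
$$D_t\omega=m(\omega_{ss}+|\kappa|^2\omega),\qquad\text{so}\qquad D_t(-\log\omega)\le m\,\partial_s^2(-\log\omega).$$
At the ends, the last component of $\partial_tX$ vanishes. This gives $m\omega_s=-\lambda\omega$, so $|\partial_s\log\omega|\le k_0$ there.

Put $\psi=(k_0+1)s(\ell-s)/\ell$. The maximum of $-\log\omega+\psi$ is then attained in the interior. At a maximum point, $\partial_s^2(-\log\omega)\le2(k_0+1)/\varepsilon$. Also $|D_t\psi|\le C(1+\mathcal K)$. By (3.6), the maximum stays bounded on bounded time intervals. Hence $\omega$ is bounded below and $W$ is bounded above.

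Next, by (3.4), the ratio $q=|\kappa|/\omega$ satisfies
$$D_tq\le m\big(q_{ss}+2\omega_sq_s/\omega\big)\quad\text{where }q>0.$$
It is bounded at the ends by (3.5), so it is bounded. Finally, $X_{xx}=W^2\kappa+(X_{xx}\cdot\tau)\tau$ has vanishing last component. Therefore $|\xi_{xx}|\le W^2|\kappa|(1+1/\omega)$. ∎

### 3.2. Estimates of the curvatures

Let $Z(t)$ be the maximum of $k_0$ and of $|\kappa_e|$ over all edges. By (3.4) and (3.5),
$$Z'\le CZ^3\quad\text{for almost every }t>0.\tag{3.8}$$
The next lemma requires no lower bound on the lengths.

**Lemma 3.2.** *There is $c_0>0$ with the following property. If $0<\rho\le\min\{t,c_0^2\}$ and $\int_{t-\rho}^t\mathcal K\le c_0\sqrt\rho$, then $Z\le C(\rho)$ on $[t-\rho/4,t+\rho]$.*

*Proof.* On each edge, $z=(|\kappa|-k_0)_+$ vanishes at both ends. Hence $\|z\|_\infty^2\le\|z\|_2\|z_s\|_2$. Put $y=\sum_e\int z^2ds$. By (3.3) and (3.4),
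$$y'+\sum_e2m\int z_s^2\,ds\le C\Big(1+\sum_e\int z^4ds\Big)\le C\Big(1+y^{3/2}\sum_e\|z_s\|_2\Big).$$
Young's inequality gives
$$y'+c\sum_e\|z_s\|_2^2\le C_1(1+y)^3 .$$

There is $t_1\in(t-\rho,t-\rho/2]$ with $1+y(t_1)\le3c_0/\sqrt\rho$. The quantity $(1+y)^{-2}$ decreases at a rate at most $2C_1$. If $c_0^2\le1/(72C_1)$, it stays above $\rho/(18c_0^2)$ on $[t_1,t+\rho]$. So $y$ and $\int\sum_e\|z_s\|_2^2\,dt$ are bounded on this interval, and hence $\int_{t_1}^{t+\rho}Z^2\le C(\rho)$.

Choose $t_2\in[t-\rho/2,t-\rho/4]$ with $Z(t_2)^2\le4C(\rho)/\rho$. By (3.8), $(\log Z)'\le CZ^2$. Integrating this from $t_2$ proves the lemma. ∎

## 4. Lipschitz estimate of the variations

In this section we consider a smooth family of $\varepsilon$-flows, indexed by $r$, with initial lengths at most $\Lambda$. Write
$$\partial_rX=U+\psi\tau\quad(U\perp\tau),\qquad w=\partial_ra,\qquad\beta=\partial_r\alpha,$$
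and put $D_r=\partial_r-\psi\partial_s$. The commutator $D_tD_r-D_rD_t$ is a multiple of $\partial_s$. Applying it to $X$ and using (3.2), we obtain
$$(D_tU)^\perp=m\big(\nabla_s^2U+(U\cdot\kappa)\kappa\big)+m_r\kappa,\qquad|m_r|\le C|\beta|.\tag{4.1}$$
Also
$$\partial_r\ell=[w\cdot p]-\int U\cdot\kappa\,ds,\qquad|\dot\beta|\le C\Big(|\beta|+\sum_e|\partial_r\ell_e|\Big),\tag{4.2}$$
where $w$ and $p$ are evaluated at the two ends of the edge.

**Lemma 4.1.** *Let $f$ be convex and nondecreasing on $[0,\infty)$, and suppose that $\Phi(U)=f(|U|)$ is smooth. Put $\rho=|U|$. Then*
$$D_t\Phi-m\,\partial_s^2\Phi-m|\kappa|^2\Phi\le-mD^2\Phi(\nabla_sU,\nabla_sU)+m|\kappa|^2(\rho f'-f)+C|\beta||\kappa|f'.\tag{4.3}$$
*Suppose also that $f(\rho)=\rho^2/2$ for $\rho\le|w|$, and set*
$$\Psi=\sum_v\frac{|w_v|^2}{2\eta_v}+\sum_e\frac1{\mu_e}\int\Phi(U_e)\,ds .$$
*Then, with $C$ independent of the $\eta_v$,*
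$$\Psi'+\sum_e\sigma_e\int D^2\Phi(\nabla_sU,\nabla_sU)\,ds\le C\sum_e\int\Big(|\kappa|^2(\rho f'-f)+|\beta||\kappa|f'\Big)ds+C|\dot a||w|^2+C|\beta||w|.\tag{4.4}$$

*Proof.* The vector $D\Phi(U)=f'U/\rho$ is normal, and $D^2\Phi(U)(\tau,\nabla_sU)=0$. Hence
$$\partial_s^2\Phi=D\Phi\cdot\nabla_s^2U+D^2\Phi(\nabla_sU,\nabla_sU).$$
Now (4.3) follows from (4.1) and $(D\Phi\cdot\kappa)(U\cdot\kappa)\le\rho f'|\kappa|^2$.

Integrate (4.3) using (3.3), and divide by $\mu_e$. The boundary terms are $\sigma_e[\partial_s\Phi]+\mu_e^{-1}[\lambda\Phi]$. At an end, $\partial_rX=(w,0)$, so $|U|,|\psi|\le|w|$. Since $\nabla_sU=\partial_r\tau-\psi\kappa$ is normal, we have there
$$\partial_s\Phi=U\cdot\nabla_sU=(w,0)\cdot(\partial_r\tau-\psi\kappa).$$
By (3.5), the boundary terms therefore equal $\sigma_e[w\cdot\partial_rp]+O(|\dot a||w|^2)$.

On the other hand, differentiate (1.2) in $r$. As $w=0$ at pinned vertices,
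$$\frac d{dt}\sum_v\frac{|w_v|^2}{2\eta_v}=-\sum_e\sigma_e[w\cdot\partial_rp]-\sum_e(\partial_r\sigma_e)[w\cdot p].$$
The terms containing $\partial_rp$ cancel, and (4.4) follows. ∎

**Proposition 4.2.** *The quantity $\mathcal N=|w|+|\beta|+\sum_e\int|U_e|\,ds$ satisfies $\mathcal N(t)\le Ce^{Ct}\mathcal N(0)$.*

*Proof.* We find a small $\theta>0$ and a constant $C$ such that
$$\mathcal N(t_0)\le\theta\ \text{ and }\ \int_{t_0}^{t_1}(1+\mathcal K)\,dt\le\theta\quad\Longrightarrow\quad\mathcal N\le C\ \text{ on }[t_0,t_1].\tag{4.5}$$
Rescaling $r$ multiplies $(U,w,\beta)$ by an arbitrary constant. So (4.5) gives $\mathcal N\le(C/\theta)\mathcal N(t_0)$ on every such interval. By (3.6), the interval $[0,t]$ splits into at most $C(1+t)$ of them, and the proposition follows.

Let $[t_0,t_*]\subset[t_0,t_1]$ be the largest interval on which $|w|\le1$ and $|\beta|\le1$. We estimate on this interval.

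*Step 1: the junctions.* Fix a smooth convex $f$ with $f=\rho^2/2$ on $[0,1]$ and $f''=0$ on $[2,\infty)$. Then $f'$ and $\rho f'-f$ are bounded, and $\rho-\frac12\le f\le C\rho$. Thus (4.4) gives
$$\Psi'\le C(1+\mathcal K).$$
Since $\Psi(t_0)\le C\theta$, we obtain $\Psi\le C\theta$. Consequently
$$|w|\le C\sqrt\theta,\qquad\sum_e\int|U_e|\,ds\le C.\tag{4.6}$$

*Step 2: a space-time $L^2$ bound.* To control the orientations we must estimate $\int|U||\kappa|\,ds$. Fix a smooth convex $\chi$ with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. On one edge put $z=\chi(|U|)$. Then $|U|-2\le z\le|U|$, and $z=z_s=0$ at both ends. By (4.3),
$$D_tz-m|\kappa|^2z\le mz_{ss}+C(1+|\kappa|^2).$$
Consider the interaction functional
$$I(t)=\iint\big(\ell-|s-s'|\big)z(s)z(s')\,ds\,ds' .$$
Its kernel is the total length of the two arcs outside the interval between $s$ and $s'$. So the kernel is nonnegative. When both points move normally, its time derivative is at most $2|\dot a|$, by (3.2) and (3.5).

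The function $\phi(s)=\int(\ell-|s-s'|)z(s')\,ds'$ satisfies $\phi_{ss}=-2z$. By (4.6), $0\le\phi\le C$. Applying (3.3) in both variables and integrating by parts twice, we get
$$I'\le C+2\int\phi\,\big(mz_{ss}+C(1+|\kappa|^2)\big)ds\le-4m\int z^2ds+C(1+\mathcal K).$$
As $0\le I\le C$, it follows that $\int_{t_0}^{t_*}\int z^2\,ds\,dt\le C$.

*Step 3: the orientations.* By (4.2),
$$|\dot\beta|\le C(1+\mathcal K)+C\sqrt{\mathcal K}\sum_e\|z_e\|_2 .$$
Step 2 and the Cauchy–Schwarz inequality give $|\beta|\le C\sqrt\theta$.

For small $\theta$ we thus have $|w|,|\beta|\le1/2$ on $[t_0,t_*]$. Hence $t_*=t_1$, and (4.5) follows from (4.6). ∎

We write $u_k\rightsquigarrow u$ if the $u_k$ are smooth networks of bounded length which, after smooth reparametrizations of their edges, converge uniformly to a parametrization of $u$.

**Corollary 4.3.** *Let $\varepsilon_k\to0$, $u_k\rightsquigarrow u$ and $\tilde u_k\rightsquigarrow\tilde u$, with all lengths at most $\Lambda$. Then*
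$$\limsup_{k\to\infty}d_{\Lambda^+}\big(S^{\varepsilon_k}_tu_k,S^{\varepsilon_k}_t\tilde u_k\big)\le Ce^{Ct}d_\Lambda(u,\tilde u).$$

*Proof.* We have
$$|\xi_x\wedge\xi_r|\le|X_x\wedge X_r|=W|U|\le|\xi_x\wedge\xi_r|+\varepsilon|\xi_r|.$$
By Proposition 4.2, $S_t^\varepsilon$ therefore maps a smooth homotopy of cost $A$ to one of cost at most
$$Ce^{Ct}\Big(A+\varepsilon\sum_e\iint|\partial_r\xi_e|\,dx\,dr\Big).\tag{4.7}$$

Fix $\delta>0$. By Lemma 2.1, there is a smooth homotopy $u^r$ of cost at most $d_\Lambda(u,\tilde u)+\delta$ whose ends are uniformly within $\delta$ of $u$ and $\tilde u$. For this fixed homotopy, the last term in (4.7) tends to zero with $\varepsilon_k$.

Join $u_k$ to $u^0$ in two steps. First reparametrize, by $\xi((1-r)x+r\varphi_k(x))$. This has cost zero, and $\int|\partial_r\xi|\,dr\le\Lambda$ for each $x$. Then use the linear homotopy, for which (4.7) is at most $Ce^{Ct}(\delta+o(1))$. Join $\tilde u_k$ to $u^1$ in the same way. Finally let $k\to\infty$ and then $\delta\to0$. ∎

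## 5. Existence and uniqueness through singularities

In this section we pass to the limit $\varepsilon\to0$ and prove Theorem 1.3.

### 5.1. Construction of a solution

**Lemma 5.1.** *Let $u_k(t)$ be $\varepsilon_k$-flows with $\varepsilon_k\to0$. Suppose that on a compact interval $I$ their positions, orientations, lengths and curvatures are uniformly bounded. Then a subsequence satisfies $u_k(t)\rightsquigarrow u(t)$ for all $t\in I$, where $u$ is a strong solution. Moreover, $\ell_e\to L_e$ uniformly and $\int_I\mathcal D\le\liminf\int_I\mathcal D_k$.*

*Proof.* Reparametrize a lifted edge by constant speed, and call it $Y_k$. Then $|\partial_xY_k|=\ell_k$ and $|\partial_x^2Y_k|\le M\ell_k^2$, where $M$ bounds the curvature. The tangential velocity of $Y_k$ satisfies $\lambda_s=\ell_k'/\ell_k+m|\kappa|^2$, and it is bounded at the ends. Since $\ell_k'$ is bounded, so is $\partial_tY_k$.

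The last component of $Y_k$ lies in $[0,\varepsilon_k]$. So a subsequence converges to some $(\xi,0)$, uniformly together with the first $x$-derivatives. The derivatives $\partial_tY_k$ and $\partial_x^2Y_k$ converge weakly-$*$. We may also assume that $a_k,\alpha_k$ converge uniformly. The identity
$$\ell_k^2\,\partial_tY_k-(\partial_tY_k\cdot\partial_xY_k)\,\partial_xY_k=m\,\partial_x^2Y_k$$
passes to the limit and gives (1.1). Equation (1.3) also passes to the limit.

Let $p^\pm$ be weak-$*$ limits of $p_k^\pm$. Then (1.2) holds and $|p^\pm|\le1$. Where $L>0$, these limits are the unit tangents at the ends. Where $L=0$, they coincide, because $|p_k^+-p_k^-|\le M\ell_k\to0$.

The last assertion is weak lower semicontinuity. For the curvature term it is applied on compact subsets of $\{L>0\}$. ∎

*Proof of Theorem 1.3(i).* By Lemma 2.1(ii), choose smooth $u_k\to u_0$ whose edges are no longer than those of $u_0$. Let $\varepsilon_k\to0$ and $u_k(t)=S_t^{\varepsilon_k}u_k$. By (3.6), after passing to a subsequence, $\mathcal K_k\,dt$ converges vaguely to a finite measure $\nu$ on $[0,\infty)$.

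Let $\mathcal R$ be the open set of $t>0$ having a neighborhood on which the curvatures are bounded uniformly for large $k$. Put $\Sigma=[0,\infty)\setminus\mathcal R$. By Lemma 3.2, every $t\in\Sigma$ satisfies
$$\nu([t-\rho,t])\ge c_0\sqrt\rho\qquad\text{for }0<\rho\le\min\{t,c_0^2\}.$$
Hence, for $\rho\le c_0^2$, a subset of $\Sigma\cap[\rho,\infty)$ with mutual distances greater than $\rho$ has at most $C\rho^{-1/2}$ points. It follows that $\Sigma$ is compact and $\mathcal H^{1/2}(\Sigma)<\infty$. Also $\nu([t-c_0^2,t])\to0$ as $t\to\infty$. So Lemma 3.2 gives one curvature bound valid for all large $t$.

By Lemma 5.1 and a diagonal argument, a subsequence converges on $\mathcal R$ to a family $u(t)$ that is locally a strong solution. The energy identity for the $\varepsilon_k$-flows gives (1.4).

A trajectory of the $\varepsilon$-flow is itself a homotopy, and $|\xi_x\wedge\xi_t|\le mW|\kappa|$. Hence
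$$d_{\Lambda^+}(u_k(t_1),u_k(t_2))\le C\int_{t_1}^{t_2}\big(1+\sqrt{\mathcal K_k}\big)dt.\tag{5.1}$$
The right side is at most $C(|t_2-t_1|+|t_2-t_1|^{1/2})$. As $\mathcal R$ is dense, $u_k(t)$ is a Cauchy sequence for $d_{\Lambda^+}$ at every $t$.

For $t\in\Sigma\setminus\{0\}$, let $u(t)$ be any uniform limit point of the constant speed parametrizations of $u_k(t)$. Put $u(0)=u_0$. By Lemma 2.1, $d_{\Lambda^+}(u_k(t),u(t))\to0$ for all $t$. Taking a weak $L^2$ limit of $\sqrt{\mathcal K_k}$ in (5.1) gives the second condition of Definition 1.2. ∎

### 5.2. Uniqueness and stability

We first compare the forces exerted by an edge with those exerted by its chord. Let $\mathcal Q(b)=\{b/|b|\}$ for $b\ne0$, and let $\mathcal Q(0)$ be the closed unit ball. Thus $\mathcal Q$ is the subdifferential of the norm, and it is monotone.

**Lemma 5.2.** *For a strong solution, put $\theta_e=\int|\kappa_e|\,ds$. For almost every $t$ there is $q_e\in\mathcal Q(b_e)$ such that*
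$$|p_e^\pm-q_e|\le2\theta_e,\qquad|\partial_x\xi_e-b_e|\le L_e\theta_e,\qquad0\le L_e-|b_e|\le\min\{L_e\theta_e,\,2L_e\theta_e^2\}.$$

*Proof.* If $L=0$, take $q=p^\pm$. Otherwise $b/L$ is the mean of $\tau$. Hence $|\tau-b/L|\le\theta$ and $1-|b|/L\le\theta$. If $b=0$, this gives $\theta\ge1$, and we take $q=0$. If $b\ne0$, take $q=b/|b|$. Then $|\tau-q|\le2\theta$, and $L-|b|=\frac12\int|\tau-q|^2ds$. ∎

**Lemma 5.3.** *Let $u,\tilde u$ be strong solutions on $[0,h_0]$, of length at most $\Lambda$, with $u(0)=\tilde u(0)$. Then $d_\Lambda(u(h),\tilde u(h))=o(h)$ as $h\to0$.*

*Proof.* All estimates are for $0\le t\le h$. Both solutions are Lipschitz, and their second $x$-derivatives are bounded. By interpolation, $\xi_x$ and $\tilde\xi_x$ equal $\xi_x(\cdot,0)+o(1)$ uniformly. In particular the lengths differ by $o(1)$, and (1.3) gives $|\alpha-\tilde\alpha|=o(h)$.

If $L_e(0)>0$, then $p_e^\pm-\tilde p_e^\pm=o(1)$. If $L_e(0)=0$, then $p_e^\pm=q_e+o(1)$ and $\tilde p_e^\pm=\tilde q_e+o(1)$ by Lemma 5.2. Since $|a-\tilde a|=O(h)$, equation (1.2) gives
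$$\frac d{dt}\sum_v\frac{|a_v-\tilde a_v|^2}{2\eta_v}=-\sum_{L_e(0)=0}\sigma_e(\alpha(0))\,(q_e-\tilde q_e)\cdot(b_e-\tilde b_e)+o(h)\le o(h).$$
Hence $|a-\tilde a|=o(h)$.

Consider an edge with $L(0)>0$. Put $\phi=\xi-\tilde\xi$, so that $\phi=O(h)$ and $\phi_x=o(1)$. Let $\Pi(x)$ be the projection onto the normal space of the initial edge. It is Lipschitz in $x$. With $A=m(0)/L(0)^2$, equation (1.1) for the two solutions gives
$$\Pi\phi_t=A\,\Pi\phi_{xx}+o(1)\quad\text{in }L^\infty .$$
Therefore
$$\frac12\frac d{dt}\int_0^1|\Pi\phi|^2dx=A[\Pi\phi\cdot\phi_x]-A\int_0^1\big(|\Pi\phi_x|^2+\Pi_x\phi\cdot\phi_x\big)dx+o(h)\le o(h).$$
So $\|\Pi\phi\|_{L^2}=o(h)$.

In the linear homotopy between $u(h)$ and $\tilde u(h)$, each edge sweeps an area at most $\int|\xi_x(\cdot,0)\wedge\phi|\,dx+o(h)$. The integral vanishes if $L(0)=0$, and equals $L(0)\|\Pi\phi\|_{L^1}=o(h)$ otherwise. ∎

**Proposition 5.4.** *Let $u$ be a solution on $[0,T]$, with $\Lambda$ as in Definition 1.2. Put $\Lambda_1=(\Lambda+1)^+$ and $\Lambda_2=\Lambda_1^+$. If $\varepsilon_k\to0$ and $u_k\rightsquigarrow u(0)$ with lengths at most $\Lambda_1$, then*
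$$d_{\Lambda_2}\big(S_T^{\varepsilon_k}u_k,u(T)\big)\to0 .$$

*Proof.* For $t\in[0,T]$, choose $u_k^t\rightsquigarrow u(t)$ with lengths at most $\Lambda_1$, and put
$$R(t)=\limsup_{k\to\infty}d_{\Lambda_2}\big(S^{\varepsilon_k}_{T-t}u_k^t,u(T)\big).$$
By Corollary 4.3, $R(t)$ does not depend on this choice, and
$$|R(t)-R(t')|\le Ce^{CT}d_{\Lambda_1}(u(t),u(t')).$$
So $R$ is absolutely continuous. Also $R(T)=0$. It suffices to prove $R'\ge0$ almost everywhere.

Let $u$ be strong near $t<T$. We choose $u_k^t$ as follows. Keep the collapsed edges constant. On the other edges, mollify $\xi_{xx}$ and integrate twice with the same endpoints. Then apply the correction (3.7) with $\delta=\delta_k$ sufficiently small.

The resulting networks are compatible, converge in $C^1$, and have length at most $\Lambda+1$ for large $k$. Their lifted curvatures are bounded independently of $k$, because $|\kappa|\le|\xi_{xx}|/W^2$. On a collapsed edge this uses $|B|\le C\varepsilon_k^2$ and $W\ge\varepsilon_k$.

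By Lemma 3.1 and (3.8), the curvatures of $S_h^{\varepsilon_k}u_k^t$ stay bounded for $0\le h\le h_0$, with $h_0>0$ independent of $k$. Pass to a subsequence that realizes the upper limit $R(t)$. By Lemma 5.1, a further subsequence satisfies $S_h^{\varepsilon_k}u_k^t\rightsquigarrow\tilde u(h)$, where $\tilde u$ is a strong solution with $\tilde u(0)=u(t)$. These networks have length at most $\Lambda_1$.

Now use $S^\varepsilon_{T-t}=S^\varepsilon_{T-t-h}S^\varepsilon_h$, Corollary 4.3 and Lemma 5.3. They give
$$R(t)\le R(t+h)+Ce^{CT}d_{\Lambda_1}\big(\tilde u(h),u(t+h)\big)=R(t+h)+o(h).$$
Hence $R'\ge0$ almost everywhere, and $R(0)\le R(T)=0$. ∎

*Proof of Theorem 1.3(ii) and (iii).* Apply Proposition 5.4 to two solutions with the same initial datum. Use the same approximations and a common $\Lambda$. Their distance is then zero at every time, and Lemma 2.2 gives (ii).

The solutions in (i) satisfy Definition 1.2 with the constant $\Lambda^+$. So Proposition 5.4 and Corollary 4.3 give (iii). ∎

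## 6. Equilibrium and long time behavior

In this section we prove Theorem 1.4. Write $y=(a,\alpha)$, where $a$ now lists only the junctions. Let $\partial F(y)$ be the set of vectors $\zeta=((\zeta_v),\zeta_\alpha)$ of the form
$$\zeta_v=\sum_{e^+=v}\sigma_eq_e-\sum_{e^-=v}\sigma_eq_e,\qquad\zeta_\alpha=\sum_e|b_e|\nabla\sigma_e,\qquad q_e\in\mathcal Q(b_e).$$
These vectors are Fréchet subgradients of $F$. The sets $\partial F(y)$ are convex, and the graph of $\partial F$ is closed. An equilibrium is a point with $0\in\partial F(y)$.

Let $\mathcal M$ be the diagonal matrix of the mobilities $\eta_v$ and $\gamma$. By Lemma 5.2, a solution satisfies for almost every $t$
$$\dot y=-\mathcal M(\zeta+\varrho),\qquad\zeta\in\partial F(y),\qquad|\varrho|\le C\sqrt{\mathcal K},\qquad0\le E-F\le C\mathcal K.\tag{6.1}$$
In particular, $|\zeta|\le C\sqrt{\mathcal D}$.

*Proof of Theorem 1.4.* The positions are bounded, because the lengths are bounded and every component is pinned. For large $t$ the solution is strong, with uniform constants. So $\partial_x\xi_e-b_e$ is uniformly continuous in $t$, with values in $C([0,1])$. Its norm is at most $C\sqrt{\mathcal D}$ by Lemma 5.2. As $\mathcal D\in L^1(0,\infty)$, it tends to zero.

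Suppose that $y(t_i)\to y_*$ with $t_i\to\infty$. There are times $t_i'$ at which (6.1) holds, with $|t_i'-t_i|\to0$ and $\mathcal D(t_i')\to0$. Since $y$ is Lipschitz and $\partial F$ has closed graph, $0\in\partial F(y_*)$.

Now let the tensions be analytic and periodic. Then $F$ is continuous and subanalytic. We use the Łojasiewicz inequality of Bolte, Daniilidis and Lewis [2, Theorem 3.1]. It states that near each critical point $y_*$ of such a function, $|F(y)-F(y_*)|^\vartheta\le C|\zeta|$ for some $\vartheta<1$ and all subgradients $\zeta$ at $y$. Near a point that is not an equilibrium, $|\zeta|$ is bounded below.

Let $E_\infty=\lim_{t\to\infty}E$. Modulo periods, the trajectory lies in a compact set. A finite covering gives $\vartheta\in[\frac12,1)$ and $\delta>0$ such that on this set
$$|F-E_\infty|^\vartheta\le C|\zeta|\qquad\text{whenever }|F-E_\infty|\le\delta .$$

Let $t$ be large. If $\mathcal D(t)$ is small, then $|F-E_\infty|\le\delta$ by (6.1), and
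$$(E-E_\infty)^\vartheta\le|F-E_\infty|^\vartheta+(C\mathcal D)^\vartheta\le C\sqrt{\mathcal D}.$$
If $\mathcal D(t)$ is not small, the resulting inequality is trivial. Since $E'\le-\mathcal D$, we obtain
$$-\frac d{dt}(E-E_\infty)^{1-\vartheta}\ge c\sqrt{\mathcal D}\ge c'|\dot y|$$
as long as $E>E_\infty$. If $E=E_\infty$ at some time, then $\mathcal D=0$ afterwards. In both cases $y$ converges.

For constant tensions $F$ is convex, so every equilibrium minimizes $F$. Since $E\ge F$ for every network, the limit minimizes $E$. ∎

**Corollary 6.1.** *Let $G$ be a triod with distinct pinned ends $P^1,P^2,P^3$. Let $\sigma_j=\sigma(\Delta_j)$, where $\Delta_j=\alpha^{j-1}-\alpha^j$ with cyclic indices. Suppose that $\sigma$ is smooth and positive, and that $s\sigma'(s)>0$ for $s\ne0$. Then every initial triod generates a unique global solution. It converges to the Steiner tree of $P^1,P^2,P^3$, possibly with one collapsed edge, and $\alpha^j(t)\to\frac13\sum_i\alpha^i(0)$.*

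*Proof.* By (1.3), $\sum_j\alpha^j$ is constant, and
$$\alpha\cdot\dot\alpha=-\gamma\sum_jL_j\Delta_j\sigma'(\Delta_j)\le0 .$$
We may therefore modify $\sigma$ outside a large interval so that (A1) holds and $s\sigma'(s)\ge0$. This does not affect the solutions.

The trajectory $y(t)$ is bounded, and its limit points are equilibria. At such a point,
$$0=\alpha\cdot\zeta_\alpha=\sum_j|b_j|\Delta_j\sigma'(\Delta_j).$$
At least two chords are nonzero and $\sum_j\Delta_j=0$, so all $\Delta_j$ vanish. The junction then minimizes $\sum_j|a-P^j|$, which has a unique minimizer. Hence there is only one limit point. ∎

## 7. Relaxation limits

In this section we prove Theorem 1.5.

### 7.1. The vertex model

The gradient flow of $F$ is the differential inclusion
$$\dot y\in-\mathcal M\,\partial F(y).\tag{7.1}$$
For a triod it is the system of [6, 7] as long as no edge is collapsed.

*Proof of Theorem 1.5(i).* By (1.4), the lengths are bounded independently of the $\mu_e$, and $\int_0^\infty\mathcal K\,dt\le C/\mu$. So (6.1) holds with $\|\varrho\|_{L^2(0,\infty)}\le C\mu^{-1/2}$, where $C$ does not depend on the $\mu_e$.

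On sets where the chords are bounded, (A1) and the monotonicity of $\mathcal Q$ give
$$(\zeta-\tilde\zeta)\cdot(y-\tilde y)\ge-C|y-\tilde y|^2\qquad\text{for }\zeta\in\partial F(y),\ \tilde\zeta\in\partial F(\tilde y).$$
By Gronwall's inequality, the trajectories for two choices of the mobilities differ by at most $Ce^{Ct}(\mu^{-1/2}+\tilde\mu^{-1/2})$. Hence they converge at the stated rate. The limit solves (7.1), because $\partial F$ is locally bounded and has convex values and closed graph. The same inequality shows that the solution of (7.1) is unique. ∎

### 7.2. The Herring condition

*Proof of Theorem 1.5(ii).* Extend $\dot a^H$ to a smooth function $A(t)$ with compact support. For $r\in[0,1]$, add the force $rA_v(t)$ to the right side of (1.2). For $r=0$ this is the original system. For $r=1$, the family $u^H$ is a strong solution.

For fixed $r$ and $\eta$, Sections 3–5 apply to the forced system, with evolution operators in place of $S_t^\varepsilon$. Indeed, the junction velocities remain bounded. The force drops out of the variations in Section 4 and of the differences in Lemma 5.3. The energy identity becomes
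$$\frac{dE^\varepsilon}{dt}=-\mathcal D+\frac{rA\cdot\dot a}\eta,\tag{7.2}$$
which gives (3.6) with constants that are uniform for $\eta\ge1$.

Start the forced $\varepsilon$-flows $u^{\varepsilon,r}$ from $u^H(0)$, corrected by (3.7) with $\delta=\varepsilon$. By Proposition 5.4, as $\varepsilon\to0$ they converge to $u^\eta$ for $r=0$ and to $u^H$ for $r=1$. The convergence is uniform on $[0,T]$, by (5.1).

In the rest of the proof, constants may depend on $u^H$ and $T$, but not on $\eta,\varepsilon,r$. We take $\eta$ large, and then $\varepsilon$ small depending on $\eta$. Put $V=m\kappa$ and
$$Q=\sum_e\frac1{\mu_e}\int|V_e|^2ds+\frac{|\dot a|^2}\eta .$$
The initial bracket in (1.2) is $O(\varepsilon^2)$. So there is a constant $Q_0$ that bounds both $Q(0)$ and $-dE(u^H)/dt$ on $[0,T]$.

Fix $\delta_0>0$ small. Let $[0,t_*]\subset[0,T]$ be the largest interval on which, for all $r$,
$$Q\le2Q_0+4,\qquad|\alpha-\alpha^H|+\sum_e|\ell_e-L_e^H|\le\delta_0.\tag{7.3}$$
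We show that $t_*=T$.

*Step 1: control of the junctions by the edges.* On $[0,t_*]$ the lengths are bounded below. Hence every normal field $U$ satisfies
$$\|U\|_\infty^2\le C\|U\|_2\big(\|\nabla_sU\|_2+\|U\|_2\big).\tag{7.4}$$
At each junction, $|\pm\sigma_1\pm\sigma_2\pm\sigma_3|\ge c$ by the strict triangle inequalities. The bracket in (1.2) equals $(\dot a_v-rA_v)/\eta=O(\eta^{-1/2})$. So the three tangents cannot all be nearly parallel to one vector $(w,0)$. It follows that
$$|w|\le C\sum|(w,0)^\perp|\qquad(w\in\mathbb R^n),\tag{7.5}$$
where the sum runs over the three edges at the junction.

*Step 2: variation in time.* If the force depends on the parameter, (4.4) acquires the term $\eta^{-1}w\cdot\partial_r(\text{force})$. Apply it with $f=\rho^2/2$ to time translations, for which $(U,w,\beta)=(V,\dot a,\dot\alpha)$ and $\Psi=Q/2$. By (7.5), $|\dot a|\le C\|V\|_\infty$. So
$$Q'+c\|\nabla_sV\|_2^2\le C\big(1+\|V\|_2^2+\|V\|_\infty^2\|V\|_2^2+\|V\|_\infty^3\big).$$
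Using (7.4) and Young's inequality, we obtain
$$Q'+c\|\nabla_sV\|_2^2\le C(1+Q)^3 .\tag{7.6}$$
In particular, $\int_0^{t_*}|\dot a|^2dt\le C$.

*Step 3: variation in $r$.* Apply the same form of (4.4) to the parameter $r$, and put $\hat\Psi=\Psi+|\beta|^2/2$. By (7.3) and (7.5),
$$|w|\le C\|U\|_\infty,\qquad\int|\kappa|^2|U|^2ds\le C\|U\|_\infty^2 .$$
The extra term is at most $C\|U\|_\infty/\eta$. With (4.2) and (7.4), this gives
$$\hat\Psi'\le C(1+|\dot a|^2)\hat\Psi+C\eta^{-2}.$$
Since $\hat\Psi(0)=O(\varepsilon^4)$, Step 2 yields $\hat\Psi\le C\eta^{-2}$. Consequently
$$\mathcal N+\sum_e|\partial_r\ell_e|\le C\eta^{-1/2}\qquad\text{on }[0,t_*].\tag{7.7}$$

*Step 4: closing the estimate.* Consider $r=1$. By (7.3), the lifted edges at times up to $t_*$, parametrized by constant speed, are precompact in $C^1$. By Lemma 2.2, each of their limits as $\varepsilon\to0$ is the corresponding time slice of $u^H$. So for $r=1$ the second quantity in (7.3) tends to zero uniformly on $[0,t_*]$.

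By (7.7), that quantity is then at most $C\eta^{-1/2}<\delta_0/2$ for all $r$. Also $|E^\varepsilon-E(u^H)|\le C\eta^{-1/2}$.

By (7.6), there is $\delta_1>0$ such that $Q(t_0)\le Q_0+1$ implies $Q\le2Q_0+3$ on $[t_0,t_0+\delta_1]\cap[0,t_*]$. This applies to $t_0=0$. For $\delta_1\le t\le t_*$, the identity (7.2) gives
$$\int_{t-\delta_1}^tQ\le\delta_1Q_0+C\eta^{-1/2}\le\delta_1(Q_0+1).$$
So every such interval contains a time with $Q\le Q_0+1$. Hence $Q\le2Q_0+3$ on $[0,t_*]$.

Both inequalities in (7.3) are therefore strict, and $t_*=T$. Integrating (7.7) in $r$ gives $d_{\Lambda'}(u^{\varepsilon,0}(t),u^{\varepsilon,1}(t))\le C\eta^{-1/2}$. Letting $\varepsilon\to0$ completes the proof. ∎
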